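\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\OPT}{OPT}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\gda}{\gamma^{\mathrm{DA}}}
\newcommand{\gseq}{\gamma^{\mathrm{seq}}}
\newcommand{\gobl}{\gamma^{\mathrm{obl}}}

\title{Which Priors Make Simple Auctions Near Optimal?\\
(or Deferred Acceptance and Posted Prices under Arbitrary Constraints)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Under general downward-closed constraints, deferred-acceptance auctions and posted prices can lose a factor $\Omega(\log n/\log\log n)$ of the optimal surplus. We determine exactly which value distributions allow a constant factor under every such constraint. Roughly, deferred-acceptance auctions are a constant approximation if and only if the tail is lighter than every power law. Sequential posted prices are a constant approximation if and only if the tail is, in addition, no lighter than exponential. With adversarial arrivals, the tail of an unbounded distribution must be exponential.

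The first two statements are quantitative. For every distribution, two explicit single-agent parameters determine the approximation ratios up to polynomial changes in the ratio and the market size. In particular, a one-round auction is a $2$-approximation for monotone hazard rate values, and sequential posted prices are a constant approximation for lognormal values, whatever the constraint. Through virtual values, the same classification holds for revenue and for combinatorial pen testing.
\end{abstract}

\section{Introduction}

A deferred-acceptance auction learns about an agent only by raising her price, and loses her if the price is too high \citep{MS}. A posted-price mechanism must also commit to each agent before meeting the next. \citet{GH} show that these mechanisms are the offline and online algorithms for the pen testing problem of \citet{QV}. Their framework reduces pen testing to one question: how much of the optimal surplus can such a mechanism obtain?

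For matroids and knapsacks the answer is a constant fraction. For general downward-closed constraints it is not. \citet{FGGS} gave a deferred-acceptance auction with ratio $O(\log n)$, and \citet{AAAGMRS} recently showed that the worst-case ratio is $\Theta(\log n/\log\log n)$, even for IID values. Posted prices have ratio $\Theta(\log n/\log\log n)$ when the mechanism chooses the order, and $\widetilde\Theta(\log^2 n)$ when an adversary does \citep{BIK,Rub,RS,Zha}. Each of these lower bounds designs a distribution together with a constraint. Constant guarantees have mostly come from restricting the constraint. We leave the constraint arbitrary and find all the distributions for which a constant is possible.

The answer depends on the consumer surplus of a single agent. Let $F$ be a distribution on $[0,\infty)$ with mean $\mu\in(0,\infty)$ and tail $G=1-F$. The consumer surplus at price $z$ is
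\[
U(z)=\E(v-z)^+=\int_z^\infty G(t)\,dt .
\]
For $n\ge2$, the \emph{horizon} $T_n$ is the solution of $U(T_n)=T_n/n$. An \emph{exponential curve} is a function $g(z)=ae^{-z/w}$ with $a\ge 0$ and $w>0$.

\begin{definition}[Tail Parameters]
The \emph{heaviness} $\kappa_n(F)$ is the least $C\ge1$ such that
\[
\int_0^{T_n}\frac{G(t)}{U(t/C)}\,dt\le C .
\]
The \emph{lightness} $\lambda_n(F)$ is the infimum of the $C\ge1$ such that, for every $t\in[C\mu,T_n]$, some exponential curve $g$ satisfies $g\le U$ on $[0,T_n]$ and $g(t/C)\ge U(t)/C$.
\end{definition}

Both conditions remain true when $C$ increases, and neither changes when values are rescaled. Write $\gda_n(F)$, $\gseq_n(F)$ and $\gobl_n(F)$ for the ratio of the optimal surplus to that of the best deferred-acceptance auction, sequential pricing and oblivious pricing, respectively. Each is taken in the worst case over downward-closed constraints on at most $n$ agents with IID values from $F$. Below, $c>0$ is an absolute constant.

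\begin{theorem}\label{thm:da}
Consider any downward-closed environment with at most $n$ agents and independent values $v_i\sim F_i$, and let $\kappa=\max_i\kappa_n(F_i)$. There is a deferred-acceptance auction that offers each agent one price and is a $(\kappa+2)$-approximation. Conversely, for every $F$ and $n$,
\[
\gda_{n^{12}}(F)\ge c\sqrt{\kappa_n(F)} .
\]
\end{theorem}

\begin{theorem}\label{thm:seq}
In the same setting, let $\lambda=\max_i\lambda_n(F_i)$. There is a sequential pricing that is a $10\kappa\lambda$-approximation. Conversely, for every $F$ and $n$,
\[
\gseq_{n^{12}}(F)\ge c\max\bigl\{\sqrt{\kappa_n(F)},\ \lambda_n(F)\bigr\}.
\]
\end{theorem}

\begin{theorem}\label{thm:obl}
The ratio $\gobl_n(F)$ is bounded in $n$ if and only if $F$ has bounded support or $-\ln G(t)=\Theta(t)$ as $t\to\infty$.
\end{theorem}

Thus an arbitrary family of distributions admits constant-factor deferred-acceptance auctions under all constraints exactly when $\kappa_n$ is uniformly bounded on it. It admits constant-factor sequential pricing exactly when $\lambda_n$ is uniformly bounded too. For one distribution, the first condition says that $\int G(t)/U(t/C)\,dt$ converges for some $C$. Table~\ref{tab} lists the consequences for familiar distributions. The online bounds are not monotone in the weight of the tail: normal values are harder for posted prices than lognormal values.

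\begin{table}[h]
\centering\small
\begin{tabular}{lccc}
\hline
Values & Deferred acceptance & Online sequential & Online oblivious\\
\hline
Arbitrary (prior work) & $\Theta(\log n/\log\log n)$ & $\Theta(\log n/\log\log n)$ & $\widetilde\Theta(\log^2 n)$\\
\hline
Monotone hazard rate & $\le 2$ & $\Theta(\sqrt{\log n})$ & unbounded\\
Half-normal & $\le2$ & $\Theta((\log n)^{1/4})$ & unbounded\\
Exponential & $\le2$ & $\le2$ & $\le2$\\
Lognormal; Weibull of shape $<1$ & $O(1)$ & $O(1)$ & unbounded\\
Pareto of index $\beta>1$ & $(\log n)^{1/\beta+o(1)}$ & $(\log n)^{1/\beta+o(1)}$ & unbounded\\
\hline
\end{tabular}
\caption{Ratios for surplus, in the worst case over downward-closed constraints. Shape parameters are fixed. The upper bounds in the first two columns allow a different scale for each agent.}\label{tab}
\end{table}

Both upper bounds reduce the multi-agent problem to a single-agent problem, in the manner of \citet{GH}. For deferred acceptance, we find one random price whose answer retains most of what is useful about an agent's value. The resulting auction is a single-price auction, a format introduced by \citet{FGGS}. For sequential pricing, we replace each $U_i$ by a random exponential curve and set prices from a nested log-partition function. Log-partition functions appear in the solution of dynamic pricing with exponential demand by \citet{GvR}. Comparing the moment generating function of the offline optimum with an online value is the method of \citet{Zha} for binary values. Visiting large scales first is the principle studied by \citet{RS}.

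The lower bounds must build a hard constraint for a distribution that we do not get to choose. For deferred acceptance we use a tree of nested random sets in which few nodes are exceptional, as \citet{AAAGMRS} do for their particular distribution. The new work is to extract a suitable sequence of scales from any distribution of large heaviness. The scales may carry arbitrarily small and unequal shares of the surplus, so every error must be small relative to the share of its own scale. The lower bound in terms of lightness adapts the disjoint groups of \citet{BIK}.

\medskip\noindent\textbf{Paper Organization.}
Section~\ref{sec:model} sets up the model. Sections~\ref{sec:da}, \ref{sec:seq} and~\ref{sec:obl} prove Theorems~\ref{thm:da}, \ref{thm:seq} and~\ref{thm:obl}. Section~\ref{sec:cor} gives the corollaries for monotone hazard rates, revenue and pen testing. Appendix~\ref{app} computes the remaining entries of Table~\ref{tab}.

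\section{Simple Mechanisms and Consumer Surplus Curves}\label{sec:model}

The feasible sets form a downward-closed family $\cP$. We discard any agent who lies in no feasible set. For a vector $X$ of independent nonnegative random variables, let
\[
\OPT(X)=\E\max_{S\in\cP}\sum_{i\in S}X_i .
\]
The optimal surplus is $\OPT(v)$. Mechanisms know the distributions and may randomize.

\begin{definition}
A \emph{deferred-acceptance auction} adaptively raises personal prices over finitely many stages. An agent who refuses her price leaves for good. At the end, a feasible subset of the remaining agents is served at their current prices. A \emph{single-price auction} has one stage. A \emph{sequential pricing} visits the agents in an order of its choice, makes each at most one offer, and serves everyone who accepts. In an \emph{oblivious pricing} the order is adversarial. In both, an offer may depend on earlier answers.
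\end{definition}

We have $\gda_n\le\gseq_n\le\gobl_n$. Write $v_i=v_i(\xi_i)$, where the quantile $\xi_i$ is uniform on $[0,1]$ and $v_i(\cdot)$ is non-increasing. The surplus curve $V(q)=\int_0^q v(s)\,ds$ is concave and satisfies
\begin{equation}\label{eq:dual}
V(q)=\min_{z\ge0}\ \bigl(zq+U(z)\bigr)\qquad(0<q\le1).
\end{equation}
In particular, $V(q)\ge tq$ whenever $q\le U(t)/t$. Note that we index $U$ by price, whereas \citet{GH} index it by quantile.

For any random variable $X$, let $U_X(z)=\E(X-z)^+$. The next lemma is the standard comparison in the increasing convex order.

\begin{lemma}\label{lem:cmp}
If $U_{X_i}\le U_{Y_i}+\delta_i$ on $[0,\infty)$ for all $i$, then $\OPT(X)\le\OPT(Y)+\sum_i\delta_i$.
\end{lemma}
\begin{proof}
Fix all weights but $x_i$. By downward closure, the maximum weight of a feasible set is a constant plus $(x_i-z)^+$ for some $z\ge0$. Replace one coordinate at a time.
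\end{proof}

Two easy mechanisms pay for the means and for the values beyond the horizon. Let $T_i$ be the horizon of $F_i$, and from now on put $\delta_i=U_i(T_i)=T_i/n$.

\begin{lemma}\label{lem:easy}
Single-price auctions and sequential pricings can each obtain surplus $\OPT(\mu)$, where $\mu$ is the vector of means. Each can also obtain surplus $\frac12\sum_i\delta_i$.
\end{lemma}
\begin{proof}
For the first claim, serve the best fixed set for free. For the second we use the usual prophet inequality argument. Let $z$ solve $z=\sum_iU_i(z)$ and serve the first agent who accepts price $z$. The surplus is at least $\Pr[\text{sale}]\,z+\Pr[\text{no sale}]\sum_iU_i(z)=z$. Whether or not $z\ge T_i$, we have $\delta_i\le z/n+U_i(z)$. Hence $\sum_i\delta_i\le2z$.
\end{proof}

\section{Deferred Acceptance versus Optimal Surplus}\label{sec:da}

\subsection{The Single-Agent Problem}

\begin{lemma}\label{lem:price}
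Let $C\ge1$ and $T\le\infty$, and suppose that $\int_0^T G(t)/U(t/C)\,dt\le C$, where the integrand is zero if $G(t)=0$. There is a random price $\theta\in[0,T/C]\cup\{\infty\}$ such that, for all $z\ge0$,
\[
\E\bigl[U(\theta)\one\{\theta\ge z\}\bigr]\ge\frac{U(Cz)-U(T)}{C}.
\]
\end{lemma}
\begin{proof}
Draw $t\in[0,T]$ with density $G(t)/(C\,U(t/C))$ and set $\theta=t/C$. With the remaining probability set $\theta=\infty$. For $Cz\le T$, the left side equals $\frac1C\int_{Cz}^TG(t)\,dt$. For $Cz>T$, the right side is at most zero.
\end{proof}

\subsection{Multi-Agent Environments}

\begin{lemma}\label{lem:single}
Suppose that each $F_i$ satisfies the hypothesis of Lemma~\ref{lem:price}, with a common $C$ and some $T=T'_i$. Then a single-price auction has surplus at least $\bigl(\OPT(v)-\sum_iU_i(T_i')\bigr)/C$.
\end{lemma}
\begin{proof}
Offer independent prices $\theta_i$ from Lemma~\ref{lem:price}. If $i$ accepts, let $Y_i$ be her expected value given her price and her acceptance. Otherwise let $Y_i=0$. Serve the feasible set of accepting agents with the largest total $Y_i$. The $Y_i$ are independent and the expected surplus is $\OPT(Y)$.

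Given a price $\theta_i\ge z$, the expectation of $(Y_i-z)^+$ is at least that of $(Y_i-\theta_i)^+$, which is $U_i(\theta_i)$. Therefore
\[
U_{Y_i}(z)\ge \frac{U_i(Cz)-U_i(T_i')}{C}=U_{v_i/C}(z)-\frac{U_i(T_i')}{C},
\]
and Lemma~\ref{lem:cmp} applies.
\end{proof}

Taking $C=\kappa$ and $T_i'=T_i$, and using Lemma~\ref{lem:easy}, proves the upper bound of Theorem~\ref{thm:da}.

\begin{remark}
For $C\ge2$, the range $[0,\mu]$ contributes at most $2$ to the integral defining $\kappa_n$, and any range $[t,Ct]$ contributes at most $1$. Since $T_n\le n\mu$, every $F$ has $\kappa_n(F)=O(\log n/\log\log n)$. This recovers the known worst-case bound for independent priors.
\end{remark}

\subsection{A Hard Constraint for Every Heavy Distribution}

Normalize $\mu=1$. Throughout this subsection, $C$ is larger than a suitable absolute constant.

\begin{definition}
A \emph{$C$-ladder} consists of prices $0<t_0<\dots<t_{\ell+1}\le T_n$ and weights $x_0,\dots,x_{\ell+1}\in(0,1]$ with the following properties. Put
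\[
z_r=t_r/C,\qquad Z_r=U(z_r),\qquad \eps_r=x_r/C,\qquad \eta_r=\eps_r\eps_{r+1}.
\]
\begin{enumerate}
\item[(a)] $U(t_r)\ge x_rZ_r$ for every $r$.
\item[(b)] For $0\le r\le\ell$, the price $b_r$ defined by $U(b_r)=\eta_r^3Z_r$ satisfies $b_r\le\eta_r^6z_{r+1}$.
\item[(c)] $x_1+\dots+x_\ell\ge C$.
\end{enumerate}
\end{definition}

The lower bound of Theorem~\ref{thm:da} is trivial when $\kappa_n(F)$ is below an absolute constant. Otherwise it follows from the next two lemmas. We prove the first at the end of the section.

\begin{lemma}\label{lem:extract}
If $\kappa_n(F)>2C^2$, then $F$ has a $C$-ladder.
\end{lemma}

\begin{lemma}\label{lem:hard}
If $F$ has a $C$-ladder, then $\gda_{n^{12}}(F)\ge C/500$.
\end{lemma}

In the constraint below, the winners of value about $t_r$ determine a random block of agents who remain eligible at lower levels. To find these winners, an auction must test many agents before it knows the block. The tests destroy a proportional part of the block. So the auction has one unit of surplus to divide among the levels, while the optimum collects $x_r$ units at each level.

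\begin{proof}[Proof of Lemma~\ref{lem:hard}]
\textbf{Step 1. Parameters.} Let $q_r=U(b_r)/b_r$ for $0\le r\le \ell$. Property (a) gives $t_r<b_r$, and (b) gives $Z_{r+1}\le\eta_r^3Z_r$. Since $U(b)\ge1-b$, we have $b_0\ge1/2$ and $z_1\ge1$. Thus $1>q_0>\dots>q_\ell$. By \eqref{eq:dual},
\begin{equation}\label{eq:Vq}
V(q_r)\le 2b_rq_r=2\eta_r^3Z_r .
\end{equation}
We have $T_n\le n$, and $U(z)\ge z/n$ for $z\le T_n$. So all of $\ell$, $z_r$, $1/Z_r$, $1/q_r$ and $\eta_r^{-3}$ are at most $n$. In particular $n\ge C^6$. The notation $o(1)$ refers to $C\to\infty$, and a probability is \emph{negligible} if it is at most $n^{O(1)}e^{-n}$.

Let $N=n^{10}$ and $W=\sum_{r=1}^\ell\eps_r\ge1$. For $1\le r\le\ell$ define
\[
h_r=\lceil z_r/Z_r\rceil,\qquad M_r=\lceil N/z_r\rceil,\qquad m_r=h_rM_r,\qquad k_r=\lceil\eps_rM_r/8\rceil .
\]
Then $N\le Z_rm_r\le3N$ and $\eps_rN/8\le k_rz_r\le\eps_rN/2$. With $L_r=N/(\eta_r^3z_{r+1})$, property (b) gives
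\begin{equation}\label{eq:L}
q_rm_r\ge L_r,\qquad q_rm_{r+1}\ge L_r,\qquad \eps_rM_r\ge L_r,\qquad \eta_r^2L_r\ge n^9
\end{equation}
whenever the terms are defined.

\medskip\textbf{Step 2. The constraint.} There are $m_\ell\le n^{12}$ agents. We build a tree with its root at level $\ell$ and its leaves at level $0$. A node $u$ at level $r\ge1$ has a \emph{block} $B_u$ of $m_r$ agents, partitioned into $M_r$ \emph{cells} of size $h_r$. The block of the root contains everyone.

The node $u$ has one child $u'$ for each choice of $k_r$ cells, and $A_{u'}$ denotes the union of those cells. If $r\ge2$, then $B_{u'}$ is an independent, uniformly random subset of $B_u$ of size $m_{r-1}$. Leaves have empty blocks. The set $A^+_{u'}=A_{u'}\cup B_{u'}$ lies in $B_u$ and has size at most $(\eps_r/4+3\eta_{r-1}^3)m_r\le\eps_rm_r$.

A set is feasible if, for some root-to-leaf path $u_\ell,\dots,u_0$, it is a union $S_1\cup\dots\cup S_\ell$ with $S_r\subseteq A_{u_{r-1}}$ and $|S_r|\le k_r$.

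Level $r$ has at most $\prod_{j>r}2^{M_j}\le\exp(3\eta_r^3L_r)$ nodes. Hence, if each node at level $r$ has a bad event of probability at most $\exp(-\eta_r^2L_r/32)$, the union of these events is negligible.

Let $u$ be a node at level $1\le r<\ell$ with parent $\bar u$, and let $P$ be a set of agents. Call $u$ \emph{depleted for $P$} if
\[
\frac{|P\cap B_{\bar u}|}{m_{r+1}}\le2q_r
\qquad\text{and}\qquad
\frac{|P\cap B_u|}{m_r}<\frac{|P\cap B_{\bar u}|}{m_{r+1}}-\eta_rq_r .
\]
Fix $P$ and the higher levels. The nodes at level $r$ are then depleted independently, each with probability at most $\exp(-\eta_r^2L_r/4)$, by the Chernoff bound for sampling without replacement. The probability that $n^4$ of them are depleted is therefore at most $\exp(-n^{13}/8)$. There are at most $2^{n^{12}}$ sets $P$. So we can fix a tree in which, for every $P$, fewer than $n^4$ nodes of each level are depleted. All later probabilities are over the quantiles.

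\medskip\textbf{Step 3. The optimal surplus.} Let $p_r=\eps_rZ_r/z_r=x_rZ_r/t_r$, so that $2q_r\le p_r\le q_{r-1}$. An agent has \emph{type $r$} if her quantile lies in $(q_r,p_r]$. By (a), $V(p_r)\ge t_rp_r$. With \eqref{eq:Vq}, this shows that an agent of type $r$ has conditional mean at least $t_r/2$.

A cell at level $r$ contains an agent of type $r$ with probability at least $1-e^{-\eps_r/2}\ge\eps_r/4$. A block has fewer than $k_r$ such cells with probability at most $\exp(-\eps_rM_r/32)$. So, except with negligible probability, we can walk down from the root and collect $k_r$ agents of each type $r$, looking only at types. Hence
\begin{equation}\label{eq:opt}
\OPT(v)\ge(1-o(1))\sum_r\frac{k_rt_r}{2}\ge(1-o(1))\frac{CWN}{16}.
\end{equation}

\textbf{Step 4. Typical runs of an auction.} We may assume that the auction is deterministic and asks one question ``is $\xi_i\le q$?'' at a time, losing the agent if the answer is no. We may also assume that it asks an agent about $q_r$ before asking her about a smaller quantile. Let $P_r(\tau)$ be the set of agents who have passed $q_r$ by time $\tau$.

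A node becomes \emph{marked} at the first time $\tau$ when it or one of its descendants, say at level $r$, is depleted for $P_r(\tau)$. Each $P_r(\cdot)$ takes at most $n^{12}+1$ values in a run. Thus every run marks only $n^{O(1)}$ nodes. Except with negligible probability, the following hold for all $1\le r\le\ell$, all nodes $u$ at level $r$, and all children $u'$ of $u$.
\begin{enumerate}
\item[(i)] At most $2q_{r-1}m_r$ agents of $B_u$, and at most $2\eps_rq_{r-1}m_r$ agents of $A^+_{u'}$, have $\xi_i\le q_{r-1}$.
\item[(ii)] At most $3k_r$ agents of $B_{u'}$ have $\xi_i\le V(q_{r-1})/z_r$.
\item[(iii)] For every $j\le2q_{r-1}m_r$, among the first $j$ agents of $B_u$ to pass $q_{r-1}$, at most $jq_r/q_{r-1}+\eta_rq_rm_r$ have $\xi_i\le q_r$.
\item[(iv)] Among the first $2\eps_rq_{r-1}m_r$ agents of $A^+_{u'}$ to pass $q_{r-1}$ after $u'$ is marked, at most $3\eps_rq_rm_r$ have $\xi_i\le q_r$.
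\end{enumerate}
Each statement in (i) fails with probability at most $\exp(-\eps_rL_{r-1}/3)$, which suffices for a union bound.

Statement (ii) is empty for $r=1$. For $r\ge2$, the mean count is at most $6\eta_{r-1}^3M_r\le\eps_rk_r$ by \eqref{eq:Vq}, so the failure probability is at most $\eps_r^{3k_r}$. Level $r$ has at most $e^{k_r}$ nodes. So level $r-1$ has at most $e^{k_r}(8e/\eps_r)^{k_r}\le\eps_r^{-2k_r}$ nodes, and a union bound applies.

For (iii) and (iv), fix $r$ and reveal an agent's quantile in the analysis at the moment she passes $q_{r-1}$. Given everything revealed earlier, it is uniform on $[0,q_{r-1}]$. The counts are therefore dominated by binomials. An instance of (iii) fails with probability at most $\exp(-\eta_r^2L_r/6)$, and we take a union bound over $u$ and $j$. Given the history when $u'$ is marked, (iv) fails with probability at most $\exp(-\eps_rL_r/6)$. Here we take a union bound only over the marked nodes, in the order in which they are marked.

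\medskip\textbf{Step 5. The levels share one budget.} Let $u_\ell,\dots,u_0$ and $S_1,\dots,S_\ell$ witness the feasibility of the winners, chosen as a function of the transcript. Write $B_r=B_{u_r}$. An agent who remains at the end has \emph{class $r$} if she passed exactly $r$ of the tests $q_0,\dots,q_\ell$. For $1\le r\le \ell$, let $J_r$ count the agents of class $r$ in $A^+_{u_{r-1}}$ with $\xi_i\le q_r$. We claim that (i), (iii) and (iv) imply
\begin{equation}\label{eq:budget}
\sum_{r=1}^\ell\frac{J_r}{q_rm_r}\le2+6W .
\end{equation}
Let $P_r$ be the set of agents who passed $q_r$ strictly before $u_r$ was marked. If $u_r$ is never marked, $P_r$ contains everyone who passed $q_r$. A node is marked no later than its children, so $P_r\subseteq P_{r-1}$. Define
\[
\rho_r=\frac{|P_{r-1}\cap B_r|}{q_{r-1}m_r}\in[0,2]\quad(1\le r\le\ell),\qquad\rho_{\ell+1}=0 .
\]
For $r<\ell$ the node $u_r$ is not depleted for $P_r$. Hence $|P_r\cap B_r|\ge(\rho_{r+1}-\eta_r)q_rm_r$, and this is trivial for $r=\ell$.

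By (iii), at most $(\rho_r+\eta_r)q_rm_r$ agents of $P_{r-1}\cap B_r$ have $\xi_i\le q_r$. They include all of $P_r\cap B_r$, none of whom has class $r$. So $P_{r-1}$ contributes at most $(\rho_r-\rho_{r+1}+2\eta_r)q_rm_r$ to $J_r$. Every other agent counted by $J_r$ passed $q_{r-1}$ at or after the time when $u_{r-1}$ was marked. By (i) and (iv), there are at most $1+3\eps_rq_rm_r$ of them. Thus $J_r\le(\rho_r-\rho_{r+1}+6\eps_r)q_rm_r$, which telescopes to \eqref{eq:budget}.

\medskip\textbf{Step 6. The surplus of the auction.} Agents of class $\ell+1$ contribute at most $m_\ell V(q_\ell)\le N$ in expectation. Consider a winner $i\in S_j$ of class $r\le\ell$. Given the transcript, her quantile is uniform on some interval $[0,Q]$ with $Q>q_r$, and her expected value is $Y=V(Q)/Q$. There are three cases.
\begin{itemize}
\item If $r<j$, then $Y\le V(q_r)/q_r\le2b_r\le z_j$.
\item If $r=j$, then $i\in A_{u_{r-1}}$, and $Y\le z_j+Z_r/Q$ by \eqref{eq:dual}.
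\item If $r>j$, then $i\in B_{r-1}$, and $Y\le\min\{z_r,V(q_{r-1})/Q\}+Z_r/Q$.
\end{itemize}
Conditional on the transcript,
\[
\frac{Z_r}{Q}=\frac{Z_r}{q_r}\Pr[\xi_i\le q_r],\qquad
\min\Bigl\{z_r,\frac{V(q_{r-1})}{Q}\Bigr\}=z_r\Pr\Bigl[\xi_i\le\frac{V(q_{r-1})}{z_r}\Bigr].
\]
Sum over the winners and use (ii) and \eqref{eq:budget}. All counts and coefficients are $n^{O(1)}$, so the negligible events contribute $o(N)$. The expected surplus is at most
\[
N+4\sum_rk_rz_r+\E\sum_r\frac{Z_r}{q_r}J_r+o(N)\le N+2WN+3N(2+6W)+o(N)\le28WN .
\]
Comparing with \eqref{eq:opt} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:extract}]
Let $s_0=1$, and let $s_j$ be the least $s\ge2s_{j-1}$ with $U(s)\le U(s_{j-1})/2$. One of these two inequalities is tight, so $U(s_{j-1})\le2U(s_j/2)$. Consider the integral of $G(t)/U(t/2C^2)$ over $[0,T_n]$, which exceeds $2C^2$. The range $[0,1]$ contributes at most $2$. The range $[s_{j-1},s_j]$ contributes at most $2y_j$, where
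\[
y_j=\frac{U(s_j/2)}{U(s_j/2C^2)}\le1 .
\]
Dropping the last, incomplete range, the indices $j\ge1$ with $s_j\le T_n$ have $\sum_jy_j\ge C^2-2$.

For these indices put $x_j=\sqrt{y_j}$. The ratios $U(t)/U(t/C)$ at $t=s_j/2$ and $t=s_j/2C$ have product $y_j$. So one of these two prices, which we call $t_j$, satisfies (a). Note that $s_j/2C^2\le t_j/C\le s_j$.

Let $d_j=11\log_2(C/x_j)$. Repeatedly select the remaining index $j$ with the largest $x_j$, and remove every remaining $j'$ with $|j-j'|<d_j+d_{j'}$. A removed index has $x_{j'}\le x_j$ and $|j-j'|\le2d_{j'}$. Therefore
\[
y_{j'}\le x_j\min\{1,\ C\,2^{-|j-j'|/22}\},
\]
and the removed $y_{j'}$ sum to $O(x_j\log C)$. The selected weights thus sum to $\Omega(C^2/\log C)\ge C+2$. Listing the selected indices in increasing order gives (c).

For (b), let $j<j'$ be consecutive selected indices and let $\eta=x_jx_{j'}/C^2$. Then $j'-j\ge11\log_2(1/\eta)$. For $g=\lceil3\log_2(1/\eta)\rceil$ we have $U(s_{j+g})\le\eta^3U(t_j/C)$. So the price $b$ in (b) satisfies
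\[
b\le s_{j+g}\le2\eta^8s_{j'}\le4C^2\eta^8\cdot t_{j'}/C\le\eta^6\,t_{j'}/C .
\]
Since $t_j<b$, the selected prices are increasing.
\end{proof}

\section{The Online Sequential Environment}\label{sec:seq}

\subsection{Exponential Curves}

For an exponential curve $g(z)=ae^{-z/w}$, let $X(g)$ be the nonnegative random variable with
\[
\Pr[X(g)>x]=\min\{1,(a/w)e^{-x/w}\}\qquad(x\ge0).
\]
Then $U_{X(g)}(z)=g(z)$ for $z\ge a$. If $a\le w$, this holds for all $z\ge0$.

\begin{lemma}\label{lem:exp}
Let $g_i(z)=a_ie^{-z/w_i}$ satisfy $g_i\le U_i+d_i$ on $[0,\infty)$, where $d_i\ge0$. Let $X_i=X(g_i)$ be independent. There is a sequential pricing, which visits agents in decreasing order of $w_i$, with surplus at least $\frac12\OPT(X)-\sum_id_i$. If the $w_i$ are equal, the order may be adversarial.
\end{lemma}
\begin{proof}
Number the agents $1,\dots,n$ so that $w_1\ge\dots\ge w_n$. Let $\Phi_{n+1}(S)$ be $0$ for feasible $S$ and $-\infty$ otherwise. For $S\subseteq\{1,\dots,i-1\}$ define
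\[
\Phi_i(S)=w_i\ln\Bigl(e^{\Phi_{i+1}(S)/w_i}+\frac{a_i}{w_i}\,e^{\Phi_{i+1}(S+i)/w_i}\Bigr).
\]
By induction, $\Phi_i$ is non-increasing in $S$ and finite exactly on feasible sets. We compare both the mechanism and the optimum with $\Phi_1(\emptyset)$.

When the agents in $S$ have accepted, offer agent $i$ the price $\pi=\Phi_{i+1}(S)-\Phi_{i+1}(S+i)\in[0,\infty]$. The value collected from $i$ plus the new value of $\Phi_{i+1}$ has expectation $\Phi_{i+1}(S)+U_i(\pi)$. On the other hand,
\[
\Phi_i(S)=\Phi_{i+1}(S)+w_i\ln\bigl(1+g_i(\pi)/w_i\bigr)\le\Phi_{i+1}(S)+U_i(\pi)+d_i .
\]
Summing over $i$, the surplus is at least $\Phi_1(\emptyset)-\sum_id_i$.

Let $R_i(S)$ be the largest $X$-weight of a subset of $\{i,\dots,n\}$ that can be added to $S$ feasibly. Set $R_i(S)=-\infty$ if $S$ is infeasible, and set $w_{n+1}=w_n$. We prove by backward induction that
\begin{equation}\label{eq:mgf}
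\E\, e^{R_i(S)/2w_i}\le e^{\Phi_i(S)/w_i}.
\end{equation}
This is an equality for $i=n+1$. For the inductive step, write $w=w_i$. We have $R_i(S)=\max\{R_{i+1}(S),X_i+R_{i+1}(S+i)\}$, and $R_{i+1}(S+i)\le R_{i+1}(S)$ by downward closure. Therefore
\[
e^{R_i(S)/2w}\le e^{R_{i+1}(S)/2w}+\bigl(e^{X_i/2w}-1\bigr)e^{R_{i+1}(S+i)/2w}.
\]
The variable $X_i$ is independent of $R_{i+1}$, and
\[
\E\bigl[e^{X_i/2w}-1\bigr]\le\int_0^\infty\frac{e^{x/2w}}{2w}\cdot\frac{a_i}{w}e^{-x/w}\,dx=\frac{a_i}{w}.
\]
Since $w\ge w_{i+1}$, Jensen's inequality and the inductive hypothesis give $\E\, e^{R_{i+1}(\cdot)/2w}\le e^{\Phi_{i+1}(\cdot)/w}$. This proves \eqref{eq:mgf}. One more use of Jensen's inequality gives $\OPT(X)\le2\Phi_1(\emptyset)$.

If every $w_i$ equals $w$, then $\Phi_i(S)=w\ln\sum_A\prod_{j\in A}(a_j/w)$, summed over the sets $A$ of unvisited agents with $S\cup A\in\cP$. This does not depend on the order of the unvisited agents, so the prices can be computed as the order unfolds.
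\end{proof}

Exponential values have $U_i=g_i$ with $a_i=w_i=\mu_i$. For them the lemma gives a $2$-approximation.

\subsection{General Distributions}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:seq}]
Let $\lambda'=\frac{10}{9}\lambda$ and $K=\kappa\lambda'$. Draw independent prices $\theta_i$ from Lemma~\ref{lem:price}, with $C=\kappa$ and $T=T_i$. If $\lambda'\mu_i\le\theta_i<\infty$, choose an exponential curve $g_i$ with $g_i\le U_i$ on $[0,T_i]$ and $g_i(\theta_i/\lambda')\ge U_i(\theta_i)/\lambda'$. Otherwise let $g_i=0$. In both cases $g_i(0)\le\mu_i$, and $g_i\le U_i+\delta_i$ everywhere.

Let $X_i=X(g_i)$, including the randomness of $g_i$. For $z\ge0$,
\begin{align*}
U_{X_i}(z)\ge \E\,g_i(z+\mu_i)
&\ge\frac1{\lambda'}\,\E\bigl[U_i(\theta_i)\one\{\theta_i\ge\lambda'(z+\mu_i)\}\bigr]\\
&\ge\frac{U_i(K(z+\mu_i))-\delta_i}{K}
\ \ge\ U_{(v_i/K-\mu_i)^+}(z)-\delta_i .
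\end{align*}
Since $v_i/K\le\mu_i+(v_i/K-\mu_i)^+$, Lemma~\ref{lem:cmp} gives
\[
\OPT(v)/K\le\OPT(\mu)+\OPT(X)+\textstyle\sum_i\delta_i .
\]
Let $M$ be the best surplus among the two pricings of Lemma~\ref{lem:easy} and the pricing of Lemma~\ref{lem:exp} run with the random curves $g_i$. Then $\OPT(\mu)\le M$ and $\sum_i\delta_i\le2M$, so $\OPT(X)\le2(M+\sum_i\delta_i)\le6M$. Hence $\OPT(v)\le9KM=10\kappa\lambda M$.
\end{proof}

The lower bound in Theorem~\ref{thm:seq} follows from Theorem~\ref{thm:da} and the next lemma.

\begin{lemma}\label{lem:light}
For every $F$ and $n$, $\gseq_{6n}(F)\ge\lambda_n(F)/19$.
\end{lemma}
\begin{proof}
We may assume $\lambda_n(F)>2$. Let $2\le C<\lambda_n(F)$, and let $t\in[C\mu,T_n]$ be a point where the condition defining $\lambda_n$ fails. Put $s=t/C\ge\mu$ and $u=U(t)/C$. Let $z_1\in[0,s)$ minimize $\ln(U(z)/u)/(s-z)$, and let $b>0$ be the minimum.

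The curve $g(z)=ue^{b(s-z)}$ lies below $U$ on $[0,s]$ and has $g(s)=u$. By the choice of $t$, some $z_2\in(s,T_n]$ has $U(z_2)<g(z_2)$. Put $y=u/U(z_1)$ and $r=\lfloor z_2/s\rfloor\ge1$. Then $e^{-bs}\le y\le1/2$, and so
\[
U(z_2)\le u\,y^{r-1}=U(z_1)\,y^r .
\]
Take $k=\lceil y^{-r}\rceil$ groups. Each group consists of $r$ bins of $m=\lceil2s/U(z_1)\rceil$ agents. A set is feasible if it lies in one group and has at most one agent from each bin. The number of agents is
\[
krm\le\frac{6rs}{U(z_2)}\le\frac{6T_n}{U(T_n)}=6n .
\]

By Lemma~\ref{lem:cmp}, the optimum can only fall if each value is replaced by $t$ with probability $U(t)/t=u/s$ and by zero otherwise. A bin then contains value $t$ with probability at least $1-e^{-2y}\ge y$. With probability at least $1-1/e$, all $r$ bins of some group do. Thus $\OPT(v)\ge(1-1/e)Crs$.

The first winner of a sequential pricing has expected value at most $\E\max_iv_i\le z_2+krm\,U(z_2)\le8rs$. She fixes the group, and the values of its unvisited agents are independent of the past. So the later winners contribute at most $rz_1+rm\,U(z_1)\le4rs$. The ratio is at least $(1-1/e)C/12\ge C/19$.
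\end{proof}

\section{The Online Oblivious Environment}\label{sec:obl}

When the tail is heavier than exponential, a few large values can carry much surplus while taking few bits to identify. An adversary can then make the early, small winners determine which large values are eligible.

\begin{lemma}\label{lem:obl}
If $\liminf_{t\to\infty}-\ln G(t)/t=0$, then $\gobl_n(F)$ is unbounded, even if the order is known in advance.
\end{lemma}
\begin{proof}
Fix $\ell$. For $r=1,\dots,\ell$ in turn, choose $p_r\in(0,1)$ and then $\eps_r\in(0,1)$ so that, with $a_r=V(p_r)/p_r$,
\[
a_r\ge\ell\mu,\qquad\frac{\ln(4e/p_r)}{a_r}\le\frac{\eps_j}{4\ell a_j}\ \ (j<r),\qquad V(\eps_rp_r/4)\le\frac{V(p_r)}{4\ell}.
\]
The hypothesis allows this, because $p=G(t)$ has $V(p)/p\ge t$. Let $N\to\infty$ with these parameters fixed. Rounding affects only $o(N)$ terms. Level $r$ is a set $A_r$ of $4k_r/p_r$ agents, where $k_r=N/a_r$. The levels are disjoint and arrive in the order $1,\dots,\ell$.

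For each tuple $(S_{r+1},\dots,S_\ell)$ with $S_j\subseteq A_j$ and $|S_j|=k_j$, choose an independent, uniformly random half $B_r(S_{r+1},\dots,S_\ell)$ of $A_r$. The maximal feasible sets are the unions $S_1\cup\dots\cup S_\ell$ with $|S_r|=k_r$ and $S_r\subseteq B_r(S_{r+1},\dots,S_\ell)$ for every $r$.

The number of tuples above level $r$ is at most $\prod_{j>r}(4e/p_j)^{k_j}\le e^{\eps_rk_r/4}$. A given set of $\eps_rk_r$ agents of $A_r$ therefore lies in $R$ of the halves with probability at most $(e^{1/4}/2)^{R\eps_rk_r}$. There are $2^{O(N)}$ such sets. So we can fix the halves, and a constant $R$, such that no such set lies in $R$ of them.

The optimum can choose $S_\ell,\dots,S_1$ in this order. With probability $1-o(1)$, it finds $k_r$ agents of quantile at most $p_r$ in each half that it meets. Hence $\OPT(v)\ge(1-o(1))\ell N$.

Now consider an oblivious pricing. By \eqref{eq:dual} and the law of large numbers in $L^1$, the top $q$-fraction of $A_r$ has total value at most $|A_r|V(q)$, up to an error of expectation $o(N)$. The levels with fewer than $\eps_rk_r$ winners thus contribute at most $N+o(N)$ in all. The first level with at least $\eps_rk_r$ winners contributes at most $4N+o(N)$. After that level, all further winners lie in one of fewer than $R$ tuples determined by the past. Each tuple has expected value at most $\sum_jk_j\mu\le N$, so the best of them has expected value at most $N+o(N)$. The ratio is at least $\ell/6-o(1)$.
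\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:obl}]
If $F$ has bounded support, serving a largest feasible set is a constant approximation. If $-\ln G(t)=\Theta(t)$, then
\begin{equation}\label{eq:sandwich}
ae^{-z/w}\le U(z)\le a'e^{-z/w'}\qquad(z\ge0)
\end{equation}
for some positive constants with $a\le w$. Let $g(z)=ae^{-z/w}$ and $C=\max\{a'/a,w'/w\}$. Then $U_{v/C}\le g=U_{X(g)}$, and Lemmas~\ref{lem:cmp} and~\ref{lem:exp} give a $2C$-approximation in any order.

Conversely, suppose that $F$ is unbounded and $\gobl_n(F)$ is bounded. Lemma~\ref{lem:obl} gives $-\ln G(t)=\Omega(t)$, and hence the upper bound in \eqref{eq:sandwich}. Lemma~\ref{lem:light} gives a constant $C$ larger than every $\lambda_n(F)$. Since $T_n\to\infty$, for all large $n$ there is an exponential curve $g\le U$ on $[0,T_n]$ with $g(\mu)\ge U(C\mu)/C$ and $g(0)\le\mu$. Its rate of decay is bounded independently of $n$, which gives the lower bound in \eqref{eq:sandwich}. For a large constant $K$ and all large $t$, we now have $U(t)\le KtG(t)+U(Kt)\le KtG(t)+U(t)/2$. So $-\ln G(t)=O(t)$.
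\end{proof}

\section{Corollaries for Auctions and Pen Testing}\label{sec:cor}

A distribution has a \emph{monotone hazard rate} (MHR) if $G$ is log-concave and $G(0)=1$. Its curve $U$ is then log-concave too, by Pr\'ekopa's theorem that integration preserves log-concavity.

\begin{corollary}\label{cor:mhr}
For independent MHR values and any downward-closed constraint, a single-price auction is a $2$-approximation. The worst-case ratio of sequential pricing for MHR values is $\Theta(\sqrt{\log n})$.
\end{corollary}
\begin{proof}
Log-concavity gives $U(t/2)\ge\sqrt{\mu U(t)}$. Hence $\int G(t)/U(t/2)\,dt\le\int_0^\mu du/\sqrt{\mu u}=2$. Apply Lemma~\ref{lem:single} with $C=2$ and $T'_i=\infty$.

Let $L=\ln(\mu/U(T_n))$. Since $T_n\ge\mu/2$, we have $L\le\ln2n$. By log-concavity, $g(z)=\mu e^{-Lz/T_n}$ lies below $U$ on $[0,T_n]$, and $U(t)\le\mu e^{-t/\mu}$. For $C=\sqrt{\ln2n}$ and $t\in[C\mu,T_n]$, we get $g(t/C)\ge\mu e^{-C}\ge U(t)$. So $\lambda_n\le\sqrt{\ln2n}$, and Theorem~\ref{thm:seq} gives the upper bound.

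For the lower bound, cap a standard exponential value at an integer $a$. Take $\lceil e^{a^2}\rceil$ disjoint groups of $a$ agents, and let the subsets of a single group be feasible. The optimum is at least $(1-1/e)a^2$. A sequential pricing gets at most $a$ from its first winner, and at most $a$ in expectation from the others.
\end{proof}

\begin{remark}
The auction in Corollary~\ref{cor:mhr} chooses its winners after the prices are fixed. Any worst-case $\alpha$-approximation algorithm can make this choice, whether or not it is monotone. The result is a deferred-acceptance auction with ratio $2\alpha$.
\end{remark}

\begin{remark}
For MHR values, one sample $s_i$ per agent suffices for a constant. Offer the price $s_i$, and serve the feasible set of accepting agents with the largest total price. The variable $Y_i=s_i\one\{v_i\ge s_i\}$ has $\Pr[Y_i>t]\ge G_i(t)^2/2\ge G_i(2t)/2$. So $U_{Y_i}\ge U_{v_i/4}$, and the \emph{revenue} is at least $\OPT(v)/4$. \citet{DRY} introduced sample prices of this kind as reserves in a sealed-bid auction.
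\end{remark}

We turn to the other objectives. Let $F^{\mathrm{cs}}$ be the distribution of the ironed virtual value for consumer surplus, and let $F^{\mathrm{rev}}$ be that of the positive part of the ironed virtual value for revenue. We use two known facts \citep{Mye,HR,GH}. First, the expected objective of a truthful mechanism is at most its expected ironed virtual surplus, and the optimal mechanism attains the maximum ironed virtual surplus. Second, the virtual-pricing transformation of \citet{GH} runs a deferred-acceptance auction on ironed virtual values by translating each of its prices. It preserves the form of the mechanism, and the resulting objective equals the ironed virtual surplus.

\begin{corollary}
Theorems~\ref{thm:da}--\ref{thm:obl} hold for consumer surplus and for revenue, against the optimal sealed-bid mechanism, when the parameters and tail conditions are evaluated at $F^{\mathrm{cs}}$ and $F^{\mathrm{rev}}$, respectively.
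\end{corollary}
\begin{proof}
The second fact transfers the upper bounds. The first transfers the lower bounds, because their proofs allow the mechanism to test arbitrary quantiles.
\end{proof}

The optimal sealed-bid consumer surplus is the \emph{standard benchmark} of \citet{GH}. The corollary therefore identifies the ink distributions for which pen testing is a constant approximation to that benchmark under every constraint, in each of their three models.

For example, let ink levels be Weibull with shape $k<1$, so that $v(q)=(\ln\frac1q)^{1/k}$. The virtual value $-qv'(q)=\frac1k(\ln\frac1q)^{1/k-1}$ is Weibull with shape $k/(1-k)$. Offline pen testing achieves a constant for every such $k$. Sequential pen testing does so exactly when $k\le1/2$, and oblivious pen testing exactly when $k=1/2$.

\section{Conclusion}

Whether deferred acceptance and posted prices are near optimal under all constraints can be read from the consumer surplus curve of a single agent. Two directions remain open.

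\medskip\noindent\textbf{Exact Rates:} Theorems~\ref{thm:da} and~\ref{thm:seq} decide when the ratios are bounded, but in general they determine the growth only up to polynomials. Theorem~\ref{thm:obl} gives no rate. In particular, we do not know whether an adaptive auction can achieve a ratio near $\sqrt{\kappa_n}$ for some heavy distributions.

\medskip\noindent\textbf{Computation:} The single-price auction needs only an optimization algorithm for the constraint. The prices in Lemma~\ref{lem:exp} need partition functions, which can be hard to compute. It is open whether an optimization algorithm suffices there too.

\appendix
\section{Calculations for Table~\ref{tab}}\label{app}

The entries marked ``unbounded'' follow from Theorem~\ref{thm:obl}. The MHR and exponential rows were proved above.

\medskip\noindent\textbf{Lognormal, and Weibull of shape below one.} We have $U(t/2)\ge\frac t4G(3t/4)$, and $G(t)/(tG(3t/4))$ is integrable at infinity. So $\kappa_n$ is bounded.

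The hazard rate is decreasing beyond some $t_0$. Hence $U(z)=\int_0^\infty G(z+s)\,ds$ is log-convex on $[t_0,\infty)$. For $t\ge t_0$, let $g$ be the exponential curve tangent to $U$ at $t$. It lies below $U$ on $[t_0,\infty)$, and its rate of decay is at most $b=G(t_0)/U(t_0)$. So $e^{-bt_0}g\le U$ everywhere, and $\lambda_n\le\max\{e^{bt_0},t_0/\mu\}$.

\medskip\noindent\textbf{Half-normal, and Weibull of shape above one.} These distributions are MHR, so $\kappa_n\le2$. They have $U(t)=\exp(-\Theta(t^k))$ for large $t$, where $k>1$ is the shape and $k=2$ for the half-normal. Thus $T_n=\Theta((\log n)^{1/k})$.

The curve $g$ in the proof of Corollary~\ref{cor:mhr} has $g(t/C)=\mu\exp(-O(tT_n^{k-1}/C))$. This is at least $U(t)$ for all $t\ge C\mu$ once $C^k$ is a large multiple of $T_n^{k-1}$. Conversely, suppose that $C\mu\le T_n$ and that a curve $g\le U$ on $[0,T_n]$ has $g(\mu)\ge U(C\mu)/C$. Its rate of decay is $O(C^k)$, so $g(T_n)\le U(T_n)$ forces $C^k=\Omega(T_n^{k-1})$. Hence $\lambda_n$ and $\gseq_n$ are both $\Theta\bigl((\log n)^{(k-1)/k^2}\bigr)$.

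\medskip\noindent\textbf{Pareto.} Let $G(t)=(1+t)^{-\beta}$. Then $U(t)=(1+t)^{1-\beta}/(\beta-1)$ is log-convex, so $\lambda_n=1$. The integral defining $\kappa_n$ is $O(1+C^{1-\beta}\log n)$, so $\kappa_n=O((\log n)^{1/\beta})$.

For the lower bound, rescale to mean one. Take $t_r=C^{A(r+1)}$, equal weights $x_r=\Theta(C^{1-\beta})$, and $\ell=\Theta(C^\beta)$. For a large constant $A=A(\beta)$, this is a $C$-ladder as soon as $\log n$ is a large multiple of $C^\beta\log C$. Lemma~\ref{lem:hard} gives $\gda_n=\Omega\bigl((\log n/\log\log n)^{1/\beta}\bigr)$.

\end{document}
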